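\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{constru}[theorem]{Construction}

\title{A short proof of Wagner's theorem on rainbow-triangle free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner proved that if the edges of $K_n$ are colored with $r$ colors and no triangle is rainbow, then for each $s\leq r$ some $s$ of the colors form a graph of chromatic number at least $n^{s/r}$. His proof combines Gallai's structure theorem, a substitution property of the chromatic number, an auxiliary blow-up and a generalised H\"older inequality. We give a short proof which assumes only the inequality of arithmetic and geometric means. A single extremal choice produces Gallai's partition, and the induction step reduces to the fact that the probabilities of disjoint events sum to at most one. We also recover Wagner's stronger product inequality and his theorem on directed paths in tournaments.
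\end{abstract}

\section{Introduction}

A triangle in an edge-colored graph is \emph{rainbow} if its edges have three different colors. A \emph{Gallai $r$-coloring} is a coloring of the edges of a complete graph with colors from $[r]=\{1,\ldots,r\}$ in which no triangle is rainbow. These colorings go back to Gallai's work on comparability graphs \cite{gallai}, and have since been studied in Ramsey theory \cite{fgp,gs} and in connection with graph entropy \cite{ks}. The purpose of this note is to simplify the proof of a theorem of Wagner \cite{wagner} about their subgraphs with few colors.

\subsection{Subgraphs with few colors}

Fox--Grinshpun--Pach \cite{fgp} determined, up to a constant factor, how large a clique with at most $s$ colors can be guaranteed in a Gallai $r$-coloring of $K_n$. Apart from a power of $\log n$, the answer is $n^{\binom s2/\binom r2}$. Wagner found the right exponent when clique number is replaced by chromatic number. For $S\subseteq[r]$, let $G_S$ denote the spanning subgraph formed by the edges whose color lies in $S$.

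\begin{theorem}[Wagner, \cite{wagner}]\label{main}
Let $r,s,n$ be positive integers with $s\leq r$. For every Gallai $r$-coloring of $K_n$ there is a set $S$ of $s$ colors with $\chi(G_S)\geq n^{s/r}$.
\end{theorem}

Wagner's proof is the only earlier one we know of. Like the proof of Theorem 7.2 in \cite{fgp}, it bounds a product over all $S$ by induction, using Gallai's theorem to split the vertices into parts that are joined in just two colors. The sets $S$ containing none, one or both of these colors are estimated separately. The main difficulty is the middle case. There Wagner replaces each part by a specially constructed two-colored clique, observes that this substitution preserves two of the chromatic numbers, and applies $\chi(H)\chi(\overline H)\geq|V(H)|$ to the resulting graph. A generalised H\"older inequality then combines the estimates. Tidor--Wang--Yang \cite{twy} independently used the same weighting idea for tournaments.

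We keep the induction and Wagner's idea of pairing up color sets, but we construct no auxiliary graph and need no substitution property. Instead we pick a random class from an optimal vertex coloring of each $G_S$ and ask which parts it meets. An independent set cannot meet two parts that are completely joined, and this one remark replaces all three estimates. Since the quantities involved are probabilities, the AM--GM inequality finishes the proof in one line. Gallai's theorem need not be quoted either, as the partition comes from a short extremal argument. Section~\ref{mainsection} contains the whole proof.

\subsection{Paths in tournaments and Loh's question}

Loh \cite{loh} asked how long a directed path with at most $s$ colors must be present in an $r$-colored transitive tournament. The case $r=2$, $s=1$ contains the Erd\H os--Szekeres theorem on monotone subsequences. For progress on the general question see Gowers--Long \cite{gl} and Fox--Sudakov--Wigderson \cite{fsw}. Theorem~\ref{main} gives the correct exponent in the absence of rainbow triangles, even without transitivity.

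\begin{theorem}[Wagner, \cite{wagner}]\label{paths}
Let $r,s,n$ be positive integers with $s\leq r$. However the edges of a Gallai $r$-colored $K_n$ are oriented, some directed path with at least $n^{s/r}$ vertices uses at most $s$ colors.
\end{theorem}

\section{The proof of Theorem \ref{paths}}

This deduction is the one in \cite{wagner}, and we include it for completeness. It uses the following classical result, which plays no part in the proof of Theorem~\ref{main}.

\begin{theorem}[Gallai--Hasse--Roy--Vitaver, see \cite{gallairoy}]\label{ghrv}
If the edges of a graph $G$ are oriented arbitrarily, then some directed path has at least $\chi(G)$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{paths}]
Apply Theorem~\ref{ghrv} to the graph $G_S$ given by Theorem~\ref{main}.
\end{proof}

When $n$ is an $r$-th power, the following well-known example attains the bounds of Theorems~\ref{main} and~\ref{paths}.

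\begin{constru}\label{lex}
On the vertex set $[q]^r$, color each edge by the first coordinate in which its ends differ, and direct it towards the lexicographically larger end. In any triangle, the first coordinate in which the three vertices are not all equal is the color of at least two edges, so this is a Gallai coloring. Along each edge of $G_S$, the restriction of the vertex to the coordinates in $S$ strictly increases in lexicographic order. Hence $\chi(G_S)\leq q^{|S|}$, and every directed path in $G_S$ has at most $q^{|S|}$ vertices.
\end{constru}

\section{Proof of Theorem \ref{main}}\label{mainsection}

The statement we prove by induction is the following. Wagner's product inequality \cite[Theorem 3.1]{wagner} is the case where $\mathcal F$ consists of all $s$-subsets of $[r]$.

\begin{theorem}\label{product}
Let $\mathcal F$ be a family of subsets of $[r]$ such that each color belongs to exactly $d\geq1$ of its members. Then every Gallai $r$-coloring of $K_n$ satisfies
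$$n^d\leq\prod_{S\in\mathcal F}\chi(G_S).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F$ consist of all $s$-subsets of $[r]$, so that $d=\binom{r-1}{s-1}=\frac sr|\mathcal F|$. The largest factor in Theorem~\ref{product} is then at least $n^{d/|\mathcal F|}=n^{s/r}$.
\end{proof}

To prepare for Theorem~\ref{product} we begin with a standard observation.

\begin{obs}\label{onecolor}
In a Gallai coloring, suppose that $G_T[X]$ is connected and that a vertex $v\notin X$ sends no edge with color in $T$ to $X$. Then all edges from $v$ to $X$ have the same color.
\end{obs}

\begin{proof}
If $xy$ is an edge of $G_T[X]$, then neither $vx$ nor $vy$ has the color of $xy$, so $vx$ and $vy$ have the same color. Now use connectivity.
\end{proof}

Next we find Gallai's partition (see also \cite{gs}). The device of taking a largest connected set that is not dominating is borrowed from the study of graphs with forbidden induced paths.

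\begin{lemma}[Gallai, \cite{gallai}]\label{partition}
For every Gallai $r$-coloring of $K_n$ with $n\geq2$, there are colors $a,b$ and a partition of the vertices into nonempty parts $V_1,\ldots,V_m$, where $m\geq2$, such that the edges between any two given parts all have color $a$ or all have color $b$.
\end{lemma}

\begin{proof}
If $r=1$, take $a=b$ and let the parts be single vertices. So let $r\geq2$. Call a nonempty vertex set \emph{good} if it is connected in some color and some vertex outside it sends it no edge of that color. Single vertices are good. Let $A$ be a largest good set, as witnessed by a color $a$ and a vertex $v$. By Observation~\ref{onecolor}, all edges from $v$ to $A$ have one color $b\neq a$.

Suppose that some $w\notin A$ sends an edge of a third color $c$ to $A$. Then $w\neq v$, and $vw$ has color $b$ or $c$ because no triangle is rainbow. So $v$ sends no edge of color $a$ to $A\cup\{w\}$. As this set is not good, $w$ sends no edge of color $a$ to $A$, and by Observation~\ref{onecolor} all edges from $w$ to $A$ have color $c$. If $vw$ has color $b$, then $A\cup\{w\}$ is good, as witnessed by $c$ and $v$. If $vw$ has color $c$, then $A\cup\{v\}$ is good, as witnessed by $b$ and $w$. Both contradict the choice of $A$.

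Thus, for $T=[r]\setminus\{a,b\}$, no edge of $G_T$ leaves $A$, and $G_T$ has components $V_1,\ldots,V_m$ with $m\geq2$. If $x,x'\in V_i$ and $y,y'\in V_j$ with $i\neq j$, then Observation~\ref{onecolor} shows that $xy$, $xy'$ and $x'y'$ have the same color, which must be $a$ or $b$.
\end{proof}

The argument for (\ref{disjoint}) below is a probabilistic form of the classical product-coloring proof that $\chi(H)\chi(\overline H)\geq|V(H)|$, an inequality found in \cite{ng}. It is also related to the rectangle-packing proof of the weighted Erd\H os--Szekeres theorem described in \cite{tao}.

\begin{proof}[Proof of Theorem \ref{product}]
We use induction on $n$. For $n=1$ both sides equal $1$. For $n\geq2$, take $a,b$ and $V_1,\ldots,V_m$ from Lemma~\ref{partition}, and write $P=\prod_{S\in\mathcal F}\chi(G_S)$.

Split $\mathcal F$ into $d$ groups $\mathcal F_1,\ldots,\mathcal F_d$ so that the union of each group contains both $a$ and $b$. This is possible: if $t$ members contain both colors, they form $t$ groups of size one; the $d-t$ members containing $a$ but not $b$ are paired with the $d-t$ members containing $b$ but not $a$; and any other members are added to the first group.

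For each $S\in\mathcal F$, partition the vertices into $\chi(G_S)$ independent sets of $G_S$, and choose one of these classes $I_S$ uniformly at random, independently for different $S$. Let $p_k(j)$ be the probability that $V_j$ meets $I_S$ for every $S\in\mathcal F_k$. Any two parts are completely joined in $G_S$ for some $S\in\mathcal F_k$, and then $I_S$ cannot meet both. So for fixed $k$ these $m$ events are disjoint, and
\begin{equation}\label{disjoint}
\sum_{j=1}^m p_k(j)\leq1.
\end{equation}

The classes that meet $V_j$ give a proper vertex coloring of $G_S[V_j]$, and there are exactly $\chi(G_S)\Pr(I_S\cap V_j\neq\emptyset)$ of them. Since $|V_j|<n$, the induction hypothesis gives
$$|V_j|^d\leq\prod_{S\in\mathcal F}\Big(\chi(G_S)\Pr(I_S\cap V_j\neq\emptyset)\Big)=P\cdot p_1(j)\cdots p_d(j).$$
Taking $d$-th roots and applying the AM--GM inequality and then (\ref{disjoint}), we obtain
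\[
n=\sum_{j=1}^m|V_j|\leq P^{1/d}\sum_{j=1}^m\frac{p_1(j)+\cdots+p_d(j)}{d}\leq P^{1/d}.\qedhere
\]
\end{proof}

\end{document}
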